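\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\VV{\mathbb V}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\fb{\mathfrak b}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\ft{\mathfrak t}
\newcommand\fX{\mathfrak X}
\newcommand\ot{\otimes}
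\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\uHom{\underline{\mathrm{Hom}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Lat{Lat}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Dist{Dist}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\hgt{ht}

\title{Endoscopy for reduced enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. We prove that every reduced enveloping algebra of the Lie algebra of $G$ is a matrix algebra over a reduced enveloping algebra, with nilpotent $p$-character, of the Lie algebra of an endoscopic group. There is no condition on $G$ or on $p$. For good $p$ the endoscopic group is a Levi subgroup, and the statement is due to Kac--Weisfeiler and Friedlander--Parshall. For bad $p$ its roots need not even form a closed subsystem: in characteristic $2$, the group $\mathrm{SO}_{2n}$ occurs for $\mathrm{Sp}_{2n}$. The proof rests on a version over $\ZZ$ of Soergel's description of non-integral category $\cO$.
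\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reduced enveloping algebras}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, with Lie algebra $\fg$. A linear form $\chi\in\fg^*$ determines the reduced enveloping algebra
\[
U_\chi(\fg)=U(\fg)/(x^p-x^{[p]}-\chi(x)^p;\ x\in\fg).
\]
Each simple $\fg$-module is a module over exactly one of these algebras. Up to isomorphism, $U_\chi(\fg)$ depends only on the coadjoint orbit of $\chi$.

The study of these algebras begins with a theorem of Kac and Weisfeiler \cite[Theorem 2]{KW1}, refined by Friedlander and Parshall \cite[Theorem 3.2]{FP} and by Premet \cite[Proposition 2.5]{Pr}. Suppose that $p$ is good for $G$. Then the connected centralizer of the semisimple part of $\chi$ is a Levi subgroup, and parabolic induction from its Lie algebra is a Morita equivalence. This reduces the theory to the case of nilpotent $\chi$; see the survey \cite{Ja1}.

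\subsection{Arbitrary characteristic}\label{ss:intro}
For bad $p$ the centralizer may lie in no proper Levi subgroup, and parabolic induction gives no reduction at all. The purpose of this paper is to prove the reduction theorem in every characteristic.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\Phi$ be the set of roots, and let $h_\alpha\in\ft$ be the differential of the coroot $\alpha^\vee$. We view $\chi_s\in\ft^*$ as an element of $\fg^*$ vanishing on the root spaces, and put
\[
\Phi_H=\{\alpha\in\Phi\mid\chi_s(h_\alpha)=0\},\qquad d=\tfrac12|\Phi\setminus\Phi_H|.
\]
Let $H$ be the reductive group with maximal torus $T$ and root system $\Phi_H$. The coroots of $H$ form a closed subsystem of $\Phi^\vee$, and we call $H$ the {\em endoscopic group} of $\chi_s$. The roots of $H$ need not form a closed subsystem of $\Phi$. The table lists some cases, with $G$ simply connected, in which $\Phi_H$ has full rank. It is closed only in the first line.
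\[
\begin{array}{c|c|c|c}
\Phi&p&\Phi_H&d\\ \hline
E_8&5&A_4\times A_4&100\\
C_n&2&D_a\times C_{n-a}\ \ (2\le a\le n)&2a(n-a)+a\\
B_n&2&B_a\times B_{n-a}\ \ (0<a<n)&2a(n-a)\\
F_4&2&C_4&8\\
F_4&2&B_3\times A_1&14\\
G_2&3&A_2\ \ (\text{short roots})&3
\end{array}
\]

Let $Y\subset\fg^*$ be the space of linear forms that vanish on $\ft$ and on every root space except those of the negative roots of $H$. We also regard $Y$ as a space of nilpotent linear forms on $\fh$. Every element of $\fg^*$ is conjugate to some $\chi_s+\eta$ with $\chi_s\in\ft^*$ and $\eta\in Y$. This Jordan decomposition goes back to \cite{KW2}; see \cite{ST} for a recent treatment and \S\ref{ss:jordan} for the short argument.

\begin{theorem}[See Theorem \ref{th:main} for the full statement]\label{th:intro}
Let $G$, $p$ and $\chi_s$ be arbitrary. There is a $T$-equivariant automorphism $\theta$ of the variety $Y$ such that, for all $\eta\in Y$,
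\[
U_{\chi_s+\eta}(\fg)\cong\Mat_{p^d}\bigl(U_{\theta(\eta)}(\fh)\bigr).
\]
The resulting Morita equivalence matches the baby Verma modules on the two sides. If $\Phi_H$ is closed in $\Phi$, then $\theta$ can be taken to be the identity.
\end{theorem}

When $\Phi_H$ is not closed, the Jordan decomposition is less canonical: the subspace $\chi_s+Y\subset\fg^*$ need not be stable under the Borel subgroup of $H$. In this case we construct $\theta$ but have no formula for it, and we do not know whether the identity always works. It does work when $\eta=0$, and more generally when $\eta$ has standard Levi form (Remark \ref{r:levi}).

\subsection{Remarks on the proof}
There is no evident functor from $\fh$-modules to $\fg$-modules that could give the equivalence. Instead we embed two categories, one for $G$ and one for $H$, in a common category of lattices, and show that the images coincide. The embedding is given by Whittaker coinvariants, and its image is determined in codimension one on the space of highest weights.

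In characteristic $p$, different coroots can become proportional, so that even the situation in codimension one involves several roots. We avoid this by working over $\ZZ$, where each wall belongs to a single root and its generic point has characteristic zero. The $p$-center does not lift to $\ZZ$, but the category of modules with a compatible action of the Borel subgroup does. We also introduce a Planck constant $\hbar$. The outcome is Theorem \ref{th:O}, an equivalence between categories of modules with Verma flags for $G$ and for $H$.

We then apply this theorem twice in characteristic $p$. The case $\hbar=0$ identifies two quotient stacks and produces $\theta$. The case $\hbar=1$ identifies two module categories over these stacks. Passing to fibers gives Theorem \ref{th:intro}.

\subsection{Application to simple modules}
For semisimple $\chi$, the theorem reduces everything to restricted representations of $\fh$. For example, there are semisimple $\chi$ with
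\[
U_\chi(\mathfrak{sp}_{2n})\cong\Mat_{2^n}(U_0(\mathfrak{so}_{2n}))\quad(p=2),\qquad
U_\chi(\fg_2)\cong\Mat_{27}(U_0(\mathfrak{pgl}_3))\quad(p=3).
\]
See \S\ref{s:app}.

\subsection{Connection to earlier work}
Over $\mathbb C$, Soergel \cite{So} proved that a block of category $\cO$ depends only on the integral Weyl group and its action on the weights of the block. Sections \ref{s:whit} and \ref{s:equiv} adapt his deformation method, in the form given to it by Fiebig \cite{Fi1,Fi2}, to a base ring of mixed characteristic. The interpretation of Soergel's functor as a Whittaker functor is due to Backelin \cite{Ba}. Lusztig and Yun \cite{LY} use a functor of the same kind to compare the Hecke categories of a group and of its endoscopic group. Verma modules and Whittaker reduction with a parameter $\hbar$ appear in \cite{BF,GR}.

In characteristic $p$, the reduction to codimension one was carried out for $G_1T$-modules by Andersen, Jantzen and Soergel \cite{AJS}. Descriptions by Soergel bimodules of Harish-Chandra bimodules and of the Borel-equivariant category $\cO$ are given in \cite{BR,Lo}. These works restrict $p$. An equivariant form of the Friedlander--Parshall theorem for Levi subgroups is proved in \cite{GTW}, and blocks in bad characteristic are studied in \cite{We}. Our proofs do not depend on the results of these papers.

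\subsection{Notation and conventions}
\subsubsection{Groups}
Fix a root datum with character lattice $X$, roots $\Phi$ and positive roots $\Phi^+$. Fix a root subsystem $\Phi_H\subset\Phi$, not assumed to be closed, with positive roots $\Phi_H\cap\Phi^+$. Let $G$ and $H$ be the corresponding split reductive groups over $\ZZ$, or their base changes. They have the same maximal torus $T$.

The letter $K$ stands for either $G$ or $H$. We write $B_K=TN_K$ for its Borel subgroup, $\fk=\fn_K^-\oplus\ft\oplus\fn_K$ for its Lie algebra, and $\rho_K$ for half the sum of its positive roots. For a positive root $\alpha$, let $f_\alpha\in\fn_K^-$ be the Chevalley root vector of weight $-\alpha$. We omit the subscript $K$ when only one group is involved. We write $\fb^\perp\subset\fk^*$ for the annihilator of $\fb$. The vectors $f_\alpha$ identify $Y$ with $\fb_H^\perp$.

\subsubsection{Gradings}
The {\em height} of $\nu\in X$ is $\hgt\nu=\sum_{\alpha\in\Phi^+}\la\nu,\alpha^\vee\ra$. It is positive on $\Phi^+$. Gradings are by $X$ unless stated otherwise.

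\section{Category $\cO$ with parameters}
This section introduces the categories to be compared and collects their basic properties.

\subsection{Parameter rings}
A {\em parameter ring} is a noetherian local ring $R$, together with an element $\hbar\in R$ and an additive map $\Lambda:\ZZ\Phi^\vee\to R$. Put
\[
\pi_{\alpha,m}=\Lambda(\alpha^\vee)-m\hbar\qquad(\alpha\in\Phi^+,\ m\in\ZZ).
\]
We call $R$ {\em generic} if it is regular and all $\pi_{\alpha,m}$ are nonzero. We call it {\em adapted} if $\pi_{\alpha,m}$ is invertible whenever $\alpha\notin\Phi_H$. Both properties pass to localizations.

Let $\fk'=\fn^-\oplus\ft'\oplus\fn$ be the Lie algebra of the simply connected cover of the derived group of $K$, and let $\fb'=\ft'\oplus\fn$. Let $\lambda_K$ be the linear form on $\fb'$ that vanishes on $\fn$ and satisfies
\[
\lambda_K(h_\alpha)=\Lambda(\alpha^\vee)-\hbar\la\rho_K,\alpha^\vee\ra.
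\]
For a Lie algebra $\mathfrak a$, let $U_\hbar(\mathfrak a)$ be the $R$-algebra generated by $\mathfrak a\ot R$ with the relations $xy-yx=\hbar[x,y]$.

\begin{defn}\label{d:O}
An object of $\cO_K(R)$ is a $U_\hbar(\fk')$-module $M$ with a rational action of $B$ over $R$, such that the map $\fk'\ot M\to M$ is $B$-equivariant and
\begin{equation}\label{strong}
xv=\hbar\,\partial(x)v+\lambda_K(x)v\qquad(x\in\fb',\ v\in M).
\end{equation}
Here $\partial$ is the differential of the $B$-action. Let $\cF_K(R)\subset\cO_K(R)$ be the full subcategory of objects that are finitely generated and projective over $U_\hbar(\fn^-)$.
\end{defn}

Suppose that $\lambda_K$ comes from a linear form on $\ft$. Since $\fk=(\fk'\rtimes\ft)/\ft'$, formula \eqref{strong} then extends the action of $\fk'$ to an action of $\fk$. In that case we may use $\fk$ instead of $\fk'$ in the definition.

\subsection{Verma flags}\label{ss:flags}
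For a $B$-module $E$, let $\fb'$ act on $E$ by \eqref{strong}, and put
\[
\Ind E=U_\hbar(\fk')\ot_{U_\hbar(\fb')}E.
\]
The functor $\Ind$ is exact, and is left adjoint to the forgetful functor from $\cO(R)$ to $B$-modules. For $\nu\in X$, the {\em Verma module} is $M(\nu)=\Ind R_\nu$.

An object $M\in\cF(R)$ is graded by the action of $T$, and has a homogeneous basis over $U_\hbar(\fn^-)$. Put $\gr M=M/\fn^-M$, a free graded $R$-module. Let $M_{\ge n}$ be the subobject generated by the weight spaces of height at least $n$. It is spanned over $U_\hbar(\fn^-)$ by the basis vectors of height at least $n$, and
\begin{equation}\label{flag}
M_{\ge n}/M_{\ge n+1}=\bigoplus_{\hgt\nu=n}M(\nu)\ot_R(\gr M)_\nu.
\end{equation}
Thus $\cF(R)$ consists of the objects with a finite filtration by Verma modules.

Let $f$ be a morphism in $\cF(R)$. By the graded Nakayama lemma, $f$ is surjective if and only if $\gr f$ is, and its kernel then lies in $\cF(R)$. Similarly, $f$ is injective with cokernel in $\cF(R)$ if and only if $\gr f$ is split injective. In particular, short exact sequences in $\cF(R)$ are detected by $\gr$.

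\subsection{Truncated projectives}\label{ss:proj}
Let $n\ge\hgt\nu$. Let $E$ be the quotient of the $B$-module $\Dist(N)\ot R_\nu$ by its weight spaces of height greater than $n$, and put $P^{\le n}(\nu)=\Ind E\in\cF(R)$. If all weights of $M\in\cO(R)$ have height at most $n$, then
\begin{equation}\label{proj}
\Hom(P^{\le n}(\nu),M)=M_\nu.
\end{equation}
The weight $\nu$ occurs once in $\gr P^{\le n}(\nu)$, and all other weights have greater height.

Suppose that $M\in\cF(R)$ and that the weights of $\gr M$ have heights in $[m,n]$. A homogeneous basis of $M$ gives an exact sequence
\begin{equation}\label{pres}
0\to Q\to P\to M\to0
\end{equation}
in $\cF(R)$. Here $P$ is a finite sum of objects $P^{\le n}(\nu)$, and the weights of $\gr Q$ have heights in $[m+1,n]$.

\subsection{The Shapovalov map}
Let $M^\vee(\nu)=\mathrm{ind}_T^BR_\nu\cong R[N]\ot R_\nu$. Projection to the highest weight space induces a map of $B$-modules
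\[
s_\nu:M(\nu)\to M^\vee(\nu).
\]
The weight spaces of weight $\nu-\beta$ on both sides are free of rank $\mathsf P(\beta)$, where $\mathsf P$ is the Kostant partition function of $K$.

\begin{lemma}\label{l:shap}
Up to a unit, the determinant of $s_\nu$ in weight $\nu-\beta$ is
\[
\prod_{\alpha\in\Phi_K^+}\prod_{j\ge1}\bigl(\Lambda(\alpha^\vee)+\hbar\la\nu,\alpha^\vee\ra-j\hbar\bigr)^{\mathsf P(\beta-j\alpha)}.
\]
\end{lemma}
\begin{proof}
We may work over the polynomial ring over $\ZZ$ in $\hbar$ and the values of $\Lambda$ on the simple coroots of $K$. The determinant is homogeneous. Its degree is the total length of the PBW monomials of weight $-\beta$, which is the degree of the displayed product. By Shapovalov's formula \cite[Theorem 5.8]{Hu}, the two agree at $\hbar=1$ up to a constant $c\in\QQ^\times$. Hence they agree up to $c$ for all $\hbar$.

At $\hbar=0$, the map $s_\nu$ is the pullback of functions along the orbit map $N\to\lambda_K+\fb^\perp$. In root coordinates ordered by height this map is triangular, with diagonal entries $\pm\Lambda(\alpha^\vee)$. It becomes an isomorphism once these entries are inverted, so $c=\pm1$.
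\end{proof}

\begin{cor}\label{c:split}
Let $M\in\cF(R)$, and let $R'$ be an $R$-algebra in which all $\pi_{\alpha,m}$ are invertible. Then $M\ot R'$ is a direct sum of Verma modules, and
\[
\Hom(M(\nu')\ot R',M(\nu)\ot R')
\]
is $R'$ for $\nu'=\nu$ and zero otherwise.
\end{cor}
\begin{proof}
Over $R'$ we have $M(\nu)\cong M^\vee(\nu)$ as $B$-modules. Therefore
\[
\Ext^i(M(\nu'),M(\nu))=\Ext^i_B(R'_{\nu'},M^\vee(\nu))=\Ext^i_T(R'_{\nu'},R'_\nu)
\]
for $i=0,1$.
\end{proof}

\section{The Whittaker functor}\label{s:whit}
In this section we embed $\cF_K(R)$, for generic $R$, in a category that does not depend on $K$.

\subsection{Whittaker coinvariants}
Let $\psi:U_\hbar(\fn^-)\to R$ be the homomorphism with $\psi(f_\alpha)=1$ for the simple roots $\alpha$ of $K$, and $\psi(f_\alpha)=0$ for the other positive roots. Define
\[
\VV M=R_\psi\ot_{U_\hbar(\fn^-)}M.
\]
The functor $\VV$ is exact on $\cF(R)$, commutes with base change, and sends each Verma module to $R$.

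\begin{lemma}\label{l:inv}
Over any field, the algebra $\Sym(\fk/\fb)^N$ is generated by the classes of the $f_\alpha$ with $\alpha$ simple.
\end{lemma}
This is a coadjoint form of the existence of regular nilpotent elements, for which see \cite{Ke}.
\begin{proof}
These classes are invariant. Let $g$ be a nonzero invariant of weight $-\beta\ne0$. Since $\beta$ is a sum of positive roots, $\la\beta,\alpha^\vee\ra>0$ for some simple root $\alpha$. Let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup. Then
\[
\Sym(\fk/\fb)/(f_\alpha)=\Sym(\fk/\mathrm{Lie}\,P_\alpha)
\]
is a $P_\alpha$-module. The weight of a nonzero $N$-invariant weight vector in a $P_\alpha$-module pairs nonnegatively with $\alpha^\vee$. Hence the image of $g$ in this quotient is zero. So $g=f_\alpha g'$ with $g'$ invariant, and we conclude by induction on the height of $\beta$.
\end{proof}

\begin{lemma}\label{l:key}
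Suppose that $R$ is a field. Let $M\in\cF(R)$, and let $M'\subset M$ be a nonzero subobject in $\cO(R)$. Then the image of $M'$ in $\VV M$ is nonzero.
\end{lemma}
\begin{proof}
Choose a filtration of $M$ by Verma modules, and consider the first step that meets $M'$. As $\VV$ is exact on $\cF(R)$, this reduces us to the case $M=M(\nu)$.

Let $v$ be the highest weight vector of $M(\nu)$. Choose a nonzero $N$-invariant vector $uv\in M'$, where $u\in U_\hbar(\fn^-)$ has weight $-\sum n_\alpha\alpha$, the sum being over simple roots. The PBW filtration of $M(\nu)$ is $B$-stable, with associated graded $\Sym(\fk/\fb)\ot R_\nu$. By Lemma \ref{l:inv}, the symbol of $u$ is $c\prod f_\alpha^{n_\alpha}$ with $c\ne0$. Any shorter PBW monomial of the same weight involves a root that is not simple, and is killed by $\psi$. Thus $\psi(u)=c\ne0$.
\end{proof}

\subsection{Lattices}\label{ss:lat}
Let $R$ be generic, with fraction field $F$. A {\em lattice} is a free $R$-module $L$ of finite rank, together with a grading of $L_F=L\ot F$. A morphism of lattices is an $R$-linear map that preserves the gradings over $F$. We denote this category by $\Lat(R)$, and write $R_\nu$ for the lattice $R$ placed in degree $\nu$.

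For $M\in\cF(R)$, Corollary \ref{c:split} decomposes $M\ot F$ canonically into isotypic components. This makes $\VV M$ a lattice, with $\VV M(\nu)=R_\nu$.

For a lattice $L$, put
\[
L_{\ge n}=L\cap\bigoplus_{\hgt\nu\ge n}(L_F)_\nu,\qquad \gr L=\bigoplus_nL_{\ge n}/L_{\ge n+1}.
\]
By \eqref{flag} we have $\VV(M_{\ge n})=(\VV M)_{\ge n}$. Hence there is a functorial identification
\begin{equation}\label{grV}
\gr M=\gr\VV M.
\end{equation}

\begin{prop}\label{p:ff}
If $R$ is generic, then $\VV:\cF(R)\to\Lat(R)$ is fully faithful.
\end{prop}
\begin{proof}
Over $F$ this follows from Corollary \ref{c:split}. Since objects of $\cF(R)$ are free over $R$, the functor is faithful.

Let $g:\VV M\to\VV M'$ be a morphism of lattices, and let $f:M\ot F\to M'\ot F$ be the morphism inducing it. As $M$ is finitely generated, $af(M)\subset M'$ for some nonzero $a\in R$. Let $\varpi$ be a prime factor of $a$, and let $\kappa$ be the fraction field of $R/\varpi$. The morphism $M\ot\kappa\to M'\ot\kappa$ induced by $af$ is killed by $\VV$, because $\VV(af)=ag$. By Lemma \ref{l:key} it is zero. Hence $(a/\varpi)f(M)\subset M'$. Since $R$ is factorial, repeating this step gives $f(M)\subset M'$.
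\end{proof}

\section{Equivalence for modules with Verma flags}\label{s:equiv}
We now show that the image of $\VV$ is determined in codimension one, and compute it there.

\begin{prop}\label{p:image}
Let $R$ be generic. A lattice $L$ lies in the essential image of $\cF_K(R)$ if and only if the following conditions hold.
\begin{enumerate}
\item The module $\gr L$ is free, with a basis of homogeneous elements.
\item For each prime $\fp\subset R$ of height one, $L_\fp$ lies in the essential image of $\cF_K(R_\fp)$.
\end{enumerate}
\end{prop}
\begin{proof}
The conditions are clearly necessary. We prove sufficiency by induction on the rank. Let $n$ be maximal with $L_{\ge n}\ne0$. A homogeneous basis vector of $L_{\ge n}$ gives an exact sequence
\[
0\to R_\nu\to L\to L'\to0,\qquad \hgt\nu=n,
\]
in which $L'$ satisfies (1). Let $\fp$ have height one. By Proposition \ref{p:ff}, \eqref{grV} and \S\ref{ss:flags}, the localization of this sequence at $\fp$ comes from an exact sequence in $\cF(R_\fp)$. In particular $L'$ satisfies (2), and so $L'=\VV M'$ by induction. Choose a sequence $0\to Q\to P\to M'\to0$ as in \eqref{pres}.

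We claim that $\VV P\to L'$ lifts to a morphism of lattices $\VV P\to L$. Choose an $R$-linear lift $g$, and a graded lift $g_F$ defined over $F$. Their difference is an element of $(\VV P)^*\ot F$. Consider the submodule
\[
Z=\Hom(P,M(\nu))\subset(\VV P)^*.
\]
By \eqref{proj}, the module $Z$ is free and its formation commutes with base change. By Lemma \ref{l:key}, the inclusion stays injective over the residue field of $R$. Therefore $C=(\VV P)^*/Z$ is free.

Let $c\in C\ot F$ be the class of $g-g_F$. We may change $g$ by any element of $(\VV P)^*$, and $g_F$ by any element of $Z\ot F$. Hence the required lift exists if and only if $c\in C$. Likewise, it exists over $R_\fp$ if and only if $c\in C_\fp$. If $\fp$ has height one, a lift over $R_\fp$ exists by \eqref{proj}, because $L_\fp\to L'_\fp$ comes from a surjection in $\cF(R_\fp)$. Thus $c\in\bigcap_\fp C_\fp=C$, which proves the claim.

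The lift restricts to a morphism $\VV Q\to R_\nu$. By Proposition \ref{p:ff}, this comes from a morphism $Q\to M(\nu)$. The pushout $M$ of $P\leftarrow Q\to M(\nu)$ is an extension of $M'$ by $M(\nu)$, and $\VV M\cong L$.
\end{proof}

\subsection{The universal ring}
Let $\mathbf R=\Sym_\ZZ(\ZZ\Phi^\vee\oplus\ZZ\hbar)$, with the tautological $\Lambda$ and $\hbar$. Its localizations at prime ideals are generic parameter rings. Coroots are primitive in $\ZZ\Phi^\vee$, so the $\pi_{\alpha,m}$ are pairwise non-associate prime elements of $\mathbf R$.

\begin{lemma}\label{l:wall}
Let $R$ be the localization of $\mathbf R$ at a prime $\fp$ of height one, and suppose that $R$ is adapted. Then $\cF_G(R)$ and $\cF_H(R)$ have the same essential image in $\Lat(R)$.
\end{lemma}
\begin{proof}
If $\fp$ contains no $\pi_{\alpha,m}$, then by Corollary \ref{c:split} both images consist of the direct sums of lattices $R_\nu$.

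Otherwise $\fp=(\pi_{\alpha,m})$ for a unique pair $(\alpha,m)$, and $\alpha\in\Phi_H$. The ring $R$ contains $\QQ[\hbar^{\pm1}]$. After rescaling we may assume that $\hbar=1$. We are then in the usual deformed category $\cO$, and $s_\nu$ is the canonical morphism from a Verma module to the dual Verma module. Let $\kappa$ be the residue field of $R$, and put
\[
j(\nu)=m+\la\nu,\alpha^\vee\ra,\qquad\nu^\dagger=\nu-j(\nu)\alpha.
\]
Note that $j(\nu^\dagger)=-j(\nu)$, and that these formulas do not involve $K$.

Let $C(\nu)$ be the cokernel of $s_\nu$. If $j(\nu)\le0$, Lemma \ref{l:shap} shows that $C(\nu)=0$, and so $M(\nu)\ot\kappa$ is simple. If $j(\nu)>0$, it shows that each weight space of $C(\nu)$ has the same length as the corresponding weight space of $M(\nu^\dagger)\ot\kappa$. A highest weight vector of $C(\nu)$ generates a copy of this simple module, so $C(\nu)\cong M(\nu^\dagger)\ot\kappa$. It follows that
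\[
\Ext^1(M(\nu'),M(\nu))=\Hom_B(R_{\nu'},C(\nu))=
\begin{cases}\kappa&\text{if }j(\nu)>0\text{ and }\nu'=\nu^\dagger,\\0&\text{otherwise.}\end{cases}
\]

An extension of $M(\nu^\dagger)^{\oplus a}$ by $M(\nu)^{\oplus b}$ is thus given by a matrix over $\kappa$, which we can diagonalize. So every object of $\cF_K(R)$ is a direct sum of Verma modules and of nonsplit extensions of $M(\nu^\dagger)$ by $M(\nu)$. By Proposition \ref{p:ff}, the functor $\VV$ sends such an extension to a nonsplit extension of $R_{\nu^\dagger}$ by $R_\nu$ whose class is killed by $\fp$. This lattice is isomorphic to
\[
\{(x,y)\in R_\nu\oplus R_{\nu^\dagger}\mid x\equiv y\bmod\fp\}.
\]
The resulting description of the image is the same for $G$ and for $H$.
\end{proof}

\begin{theorem}\label{th:O}
Let $R$ be a generic adapted parameter ring. Then $\cF_G(R)$ and $\cF_H(R)$ have the same essential image in $\Lat(R)$. The resulting equivalence $\cF_G(R)\cong\cF_H(R)$ sends $M_G(\nu)$ to $M_H(\nu)$ for all $\nu\in X$, and identifies the short exact sequences on the two sides.
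\end{theorem}
\begin{proof}
Let $R_0$ be the localization of $\mathbf R$ at the preimage of the maximal ideal of $R$. It is generic and adapted. By Proposition \ref{p:image} and Lemma \ref{l:wall}, the two images agree over $R_0$.

By Corollary \ref{c:split}, the grading on the lattice of an object of $\cF_K(R_0)$ is already defined after inverting the $\pi_{\alpha,m}$. These elements are nonzero in $R$, so the grading is compatible with base change to $R$. The objects $P_H^{\le n}(\nu)$ are defined over $R_0$. Hence their lattices over $R$ lie in the image of $\cF_G(R)$.

Now let $M\in\cF_H(R)$, and consider the sequence \eqref{pres}. By induction on $n-m$, both $\VV Q$ and $\VV P$ lie in the image of $\cF_G(R)$. The map $\VV Q\to\VV P$ comes from a morphism in $\cF_G(R)$, which is split injective on $\gr$ by \eqref{grV}. Its cokernel lies in $\cF_G(R)$ and has lattice $\VV M$. The opposite inclusion is proved in the same way. The assertion about exact sequences follows from \eqref{grV} and \S\ref{ss:flags}.
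\end{proof}

\section{The classical limit}\label{s:classical}
In this section we take $\hbar=0$ in Theorem \ref{th:O} and construct the automorphism $\theta$.

\subsection{Setup}\label{ss:clsetup}
Let $R$ be a regular local $k$-algebra with residue field $k$. Let $\xi\in\ft^*\ot R$ have reduction $\xi_0\in\ft^*$. Assume that $\xi(h_\alpha)\ne0$ for all roots $\alpha$, and that $\xi_0(h_\alpha)=0$ exactly when $\alpha\in\Phi_H$. With $\hbar=0$ and $\Lambda(\alpha^\vee)=\xi(h_\alpha)$, the ring $R$ is generic and adapted. Put
\[
S_K=\xi+\fb_K^\perp,\qquad\fX_K=[S_K/B_K].
\]
Here $S_K$ is an affine space over $R$, with the coadjoint action of $B_K$.

The category $\cF_K(R)$ is now the category of vector bundles on $\fX_K$, and $M_K(\nu)$ is the line bundle attached to $\nu$. The functor $\VV$ is restriction to the section $\sigma_K=\xi+\psi$ of $S_K$. It is a symmetric monoidal functor to $\Lat(R)$. Theorem \ref{th:O} therefore identifies the categories for $G$ and $H$ as exact symmetric monoidal categories. We call this common category $\cT$, and write $\cE_K$ for the bundle on $\fX_K$ given by $\cE\in\cT$.

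Let $\iota_K:Y\to S_K$ be the map $\eta\mapsto\xi_0+\eta$ into the closed fiber. For $K=H$ it is an isomorphism onto that fiber. For $K=G$, every point of that fiber is $N_G$-conjugate to a point of $\iota_G(Y)$. Indeed, the root element $x_\gamma(c)$ changes the value of a linear form on $f_\gamma$ by $\pm c\,\xi_0(h_\gamma)$, and otherwise changes only its values on the $f_\beta$ with $\hgt\beta>\hgt\gamma$. So the coordinates outside $\Phi_H$ can be cleared in order of increasing height.

\begin{lemma}\label{l:stack}
There is an isomorphism $\vartheta:\fX_G\to\fX_H$ of stacks over $R$, compatible with the maps to $[\mathrm{Spec}\,R/T]$, and an isomorphism of tensor functors $\vartheta^*\cE_H\cong\cE_G$.
\end{lemma}
\begin{proof}
This is the usual Tannakian argument. Restrict the functor $\cE_H\mapsto\cE_G$ to the bundles $E\ot\cO_{S_H}$, where $E$ is a finite-dimensional $B_H$-module over $k$. We get an exact tensor functor on $B_H$-modules, and hence a $B_H$-torsor $\widetilde S\to\fX_G$ \cite{Sa}.

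Each finite-dimensional submodule $E\subset\cO(S_H)$ gives a morphism $E\ot\cO_{S_H}\to\cO_{S_H}$. Applying the functor to these morphisms yields a $B_H$-equivariant homomorphism of $R$-algebras $\cO(S_H)\to\cO(\widetilde S)$. This defines $\vartheta$.

By construction, $\vartheta^*\cE_H\cong\cE_G$ functorially on the bundles $E\ot\cO_{S_H}$. Every object of $\cT$ has a presentation by such bundles, so the isomorphism extends to $\cT$. Exchanging $G$ and $H$ gives an inverse to $\vartheta$. The compatibility over $[\mathrm{Spec}\,R/T]$ holds because $M_G(\nu)$ and $M_H(\nu)$ have the same lattice $R_\nu$.
\end{proof}

\begin{prop}\label{p:theta}
There is a $T$-equivariant automorphism $\theta$ of $Y$, together with an isomorphism
\begin{equation}\label{theta}
\iota_G^*\cE_G\cong\theta^*\iota_H^*\cE_H
\end{equation}
of tensor functors from $\cT$ to $T$-equivariant vector bundles on $Y$. If $\Phi_H$ is closed, one may take $\theta=\mathrm{id}$.
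\end{prop}
\begin{proof}
The morphism $\vartheta\iota_G:[Y/T]\to\fX_H$ determines a $B_H$-torsor on $[Y/T]$ whose induced $T$-torsor is the tautological one. The group $N_H$ has a $T$-stable central series with vector group quotients, and vector bundles on $[Y/T]$ have no higher cohomology. So the $B_H$-torsor is induced from the tautological $T$-torsor. This means that $\vartheta\iota_G\cong\iota_H\theta$ for a $T$-equivariant morphism $\theta:Y\to Y$, which gives \eqref{theta}.

By equivariance, $\theta(0)=0$. The isomorphism classes of first-order deformations of $\xi_0$ in the closed fiber of $\fX_K$ form the space $\fb_K^\perp/\fb_K\xi_0$. For both $K=G$ and $K=H$, the map $\iota_K$ identifies this space with the tangent space of $Y$ at $0$. Since $\vartheta$ is an isomorphism, the differential of $\theta$ at $0$ is bijective. A cocharacter of $T$ contracts $Y$ to $0$, so $\theta$ is an automorphism.

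Now suppose that $\Phi_H$ is closed. Then $H$ is a subgroup of $G$, and we choose the root vectors compatibly. The sum of the root spaces outside $\Phi_H$ is $H$-stable. Extension by zero is therefore a $B_H$-equivariant map $j:S_H\to S_G$, with $j\iota_H=\iota_G$.

The $B_K$-orbit of $\sigma_K$ is dense in every geometric fiber of $S_K$. Otherwise the ideal of its closure would be a nonzero subobject of $M_K(0)$ with zero image in $\VV M_K(0)$, contrary to Lemma \ref{l:key}. By the fiberwise criterion, the orbit map $B_G\to S_G$ of $\sigma_G$ is flat. In the closed fiber, the $B_G$-orbit of $j\sigma_H$ is also dense, by the end of \S\ref{ss:clsetup}. So it is the orbit of $\sigma_G$. Consequently the scheme
\[
\{b\in B_G\mid b\sigma_G=j\sigma_H\}
\]
is flat over $R$ and has nonempty closed fiber. Let $R'$ be its local ring at a $k$-point of that fiber.

The tautological element $b\in B_G(R')$ gives an isomorphism of tensor functors
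\[
\VV(j^*\cE_G)\ot R'\cong\VV(\cE_G)\ot R'=\VV(\cE_H)\ot R'.
\]
It preserves the gradings over $F\ot_RR'$, because over $F$ every $\cE$ is a sum of line bundles $M(\nu)$. Morphisms of equivariant bundles and morphisms of lattices both commute with flat base change. By Proposition \ref{p:ff}, we obtain an isomorphism of tensor functors $j^*\cE_G\ot R'\cong\cE_H\ot R'$. Reducing modulo the maximal ideal of $R'$ gives \eqref{theta} with $\theta=\mathrm{id}$.
\end{proof}

\section{Equivalence for reduced enveloping algebras}
In this section we prove Theorem \ref{th:intro}. From now on, $\Phi_H$ is the subsystem attached to $\chi_s\in\ft^*$ in \S\ref{ss:intro}. We first deal with the difference between the two $\rho$-shifts.

\begin{lemma}\label{l:mu}
There is $\mu\in\ZZ\Phi$ such that $\la\mu,\alpha^\vee\ra\equiv\la\rho_G-\rho_H,\alpha^\vee\ra\bmod p$ for all $\alpha\in\Phi_H$.
\end{lemma}
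\begin{proof}
For odd $p$, take $\mu=(p+1)(\rho_G-\rho_H)$.

Let $p=2$. Write $\chi_s=\sum c_i\ot a_i$, with $c_i\in X$ and with $a_i\in k$ linearly independent over $\FF_2$. Then $\Phi_H$ consists of the roots $\alpha$ for which all $\la c_i,\alpha^\vee\ra$ are even. Imposing these conditions one at a time, we reduce to the case of a single $c\in X$ and an irreducible $\Phi$.

If $\Phi$ has type $A$, then $\Phi_H$ is the root system of the Levi factor of a parabolic subgroup. Half the sum of the roots of its unipotent radical is orthogonal to $\Phi_H$, and differs from $\rho_G-\rho_H$ by an element of $\ZZ\Phi$. This gives $\mu$.

In all other types the Coxeter number $h$ is even. For $\alpha\in\Phi_H$ we then have
\[
\sum_{\gamma\in\Phi^+}\la c,\gamma^\vee\ra\la\gamma,\alpha^\vee\ra=h\la c,\alpha^\vee\ra\equiv0\pmod4.
\]
Put $\mu=\sum_{\gamma\in\Phi^+}\lfloor\la c,\gamma^\vee\ra/2\rfloor\gamma$. The left side equals $2\la\mu+\rho_G-\rho_H,\alpha^\vee\ra$, so $\mu$ has the required property.
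\end{proof}

\subsection{Baby Verma modules}\label{ss:baby}
Call $\lambda\in\ft^*$ a {\em weight for $\chi_s$} if $\lambda(x)^p-\lambda(x^{[p]})=\chi_s(x)^p$ for all $x\in\ft$. These weights form a coset of $X/pX$. For such a weight and for $\eta\in Y$, put
\[
Z^K_\eta(\lambda)=U_{\chi_s+\eta}(\fk)\ot_{U(\fb_K)}k_\lambda.
\]
Every simple $U_{\chi_s+\eta}(\fk)$-module is a quotient of one of these baby Verma modules.

The equations $\lambda(h_\alpha)=0$, for $\alpha\in\Phi_H$, define an $\FF_p$-rational subspace of $\ft^*$ containing $\chi_s$. This subspace therefore contains a weight $\lambda_1$ for $\chi_s$. Its extension by zero is a character of $\fh$, and the substitution $x\mapsto x+\lambda_1(x)$ gives
\begin{equation}\label{twist}
U_{\chi_s+\eta}(\fh)\cong U_\eta(\fh).
\end{equation}
Thus Theorem \ref{th:intro} follows from the next statement.

\begin{theorem}\label{th:main}
Let $G$ be a connected reductive group over $k$, let $\chi_s\in\ft^*$, and let $\mu$ be as in Lemma \ref{l:mu}. There is a $T$-equivariant automorphism $\theta$ of $Y$ with the following properties.
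\begin{enumerate}
\item For every $\eta\in Y$, there is an isomorphism of $k$-algebras
\[
U_{\chi_s+\eta}(\fg)\cong\Mat_{p^d}\bigl(U_{\chi_s+\theta(\eta)}(\fh)\bigr).
\]
\item The resulting Morita equivalence sends $Z^H_{\theta(\eta)}(\lambda+\mu)$ to $Z^G_\eta(\lambda)$, for every weight $\lambda$ for $\chi_s$.
\item If $\Phi_H$ is closed in $\Phi$, then $\theta=\mathrm{id}$.
\end{enumerate}
\end{theorem}

The proof takes up \S\ref{ss:two} to \S\ref{ss:end}. Until its last step, we assume that the derived group of $G$ is simply connected. Then $h_\alpha\ne0$ for every root $\alpha$.

\subsection{Two sets of parameters}\label{ss:two}
Fix a weight $\lambda_0$ for $\chi_s$. Let $R$ be the local ring of $\ft^*$ at $\lambda_0$, and let $\lambda\in\ft^*\ot R$ be the tautological point.

First take $\hbar=1$ and $\Lambda(\alpha^\vee)=\lambda(h_\alpha)+\la\rho_G,\alpha^\vee\ra$. This makes $R$ generic and adapted. The forms $\lambda_G$ and $\lambda_H$ come from the forms $\lambda$ and $\lambda+\mu$ on $\ft$, so objects of $\cF_K(R)$ are $\fk$-modules. We identify $\cF_G(R)$ with $\cF_H(R)$ by Theorem \ref{th:O}. We call this common category $\cF$, and write $M_K$ for the $\fk$-module given by $M\in\cF$.

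Next define $\xi\in\ft^*\ot R$ by $\xi(x)=\lambda(x)^p-\lambda(x)$ for $x\in\ft(\FF_p)$. Replacing $\lambda$ by $\lambda+\mu$ does not change $\xi$. The assumptions of \S\ref{ss:clsetup} hold for $\xi$, and we use the notation $S_K$, $\cT$ and $\iota_K$ introduced there.

\subsection{The $p$-center}
Let $\Fr$ denote the Frobenius endomorphisms given by the split $\FF_p$-structures. Identify $\Sym(\fk)$ with the $p$-center of $U(\fk)$ by sending $x$ to $x^p-x^{[p]}$ for $x\in\fk(\FF_p)$. Under this identification, $K$ acts on $\Sym(\fk)$ through $\Fr$. Put
\[
A_K=U(\fk)\ot_{\Sym(\fk)}\cO(S_K).
\]
By \eqref{strong}, each $M_K$ is an $A_K$-module. It is free of finite rank over $\cO(S_K)$.

We have $\xi_0=\Fr(\chi_s)$, and the fiber of $A_K$ at $\iota_K(\Fr\eta)$ is $U_{\chi_s+\eta}(\fk)$. The fibers of $M_G(\nu)$ and $M_H(\nu)$ at these points are $Z^G_\eta(\lambda_0+\nu)$ and $Z^H_\eta(\lambda_0+\mu+\nu)$.

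For $M\in\cF$ and $\cE\in\cT$, consider $M_K\ot_{\cO(S_K)}\cE_K$. Let $\fk$ act on the first factor, and let $B_K$ act diagonally, through $\Fr$ on the second factor. This is an object of $\cF_K(R)$, and $M_K(\nu)$ tensored with the line bundle attached to $\nu'$ is $M_K(\nu+p\nu')$.

Since $\psi(f_\alpha)^p=\psi(f_\alpha)$, the algebra $\cO(S_K)$ acts on $\VV M$ by evaluation at $\sigma_K$. Hence the lattice of $M_K\ot\cE_K$ is $\VV M\ot_R\VV\cE$, with the degrees of the second factor multiplied by $p$. This lattice does not depend on $K$. By Proposition \ref{p:ff}, the groups $G$ and $H$ therefore define the same action of $\cT$ on $\cF$, including its associativity constraint. We denote it by $M*\cE$.

\subsection{Inner Hom}
Let $P,M\in\cF$, and suppose that $P_K$ is projective over $A_K$. Then $\Hom_{A_K}(P_K,M_K)$ is a finitely generated projective $\cO(S_K)$-module. It carries an action of $B_K$, whose differential is zero by \eqref{strong}. So the action factors through $\Fr$, and defines an object $\uHom_K(P,M)\in\cT$. For $\cE\in\cT$ we have
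\begin{equation}\label{adj}
\Hom_\cT(\cE,\uHom_K(P,M))=\Hom_\cF(P*\cE,M).
\end{equation}

\begin{lemma}\label{l:gen}
There is an object $P\in\cF$ such that $P_K$ is a projective generator for $A_K$, both for $K=G$ and for $K=H$.
\end{lemma}
\begin{proof}
Let $E_0$ be the Steinberg module of the simply connected cover of the derived group of $K$, twisted so that its lowest weight is $0$. It is a $B_K$-module with a trivial quotient, and it is the projective cover of the trivial $U_0(\fb_K)$-module \cite[II.9, II.10]{Ja2}.

For any finite-dimensional $B_K$-module $E$ over $k$, the $A_K$-module $\Ind(E_0\ot E\ot R)$ is then projective. It is a generator if $E$ is a sum of characters representing $X/pX$. Every object of $\cF_K(R)$ is a quotient of such a module, for a suitable $E$.

It now suffices to show that the projectivity of $P_K$ over $A_K$ does not depend on $K$. We can then take the direct sum of the two generators just found. We claim that this projectivity is equivalent to the following condition, which involves only $\cF$ and $\cT$:
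\begin{quote}
for every surjection $M\to P$ in $\cF$, there is a surjection $\cE\to\mathbf 1$ onto the unit object of $\cT$ such that the map $P*\cE\to P$ factors through $M$.
\end{quote}

If $P_K$ is projective, take $\cE$ to be the pullback of the surjection $\uHom_K(P,M)\to\uHom_K(P,P)$ along the identity section $\mathbf 1\to\uHom_K(P,P)$. Conversely, assume the condition, and choose $M$ with $M_K$ projective. The surjection $\cE_K\to\cO_{S_K}$ splits once we forget equivariance. Hence $P_K$ is a direct summand of $M_K$ as an $A_K$-module.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:end}
Let $P$ be as in Lemma \ref{l:gen}. By \eqref{adj} and the Yoneda lemma, $\uHom_G(P,M)\cong\uHom_H(P,M)$ for all $M\in\cF$, compatibly with composition. Let $\theta$ be as in Proposition \ref{p:theta}. We obtain an isomorphism of graded $k[Y]$-algebras
\[
\iota_G^*\End_{A_G}(P_G)\cong\theta^*\iota_H^*\End_{A_H}(P_H).
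\]
We also obtain compatible isomorphisms between the pullbacks of the modules $\Hom_{A_K}(P_K,M_K(\nu))$.

Put $\mathbf A_G=\iota_G^*A_G$ and $\mathbf A_H=\theta^*\iota_H^*A_H$. By Morita theory, there is a graded invertible $(\mathbf A_G,\mathbf A_H)$-bimodule $D$ over $k[Y]$, with graded isomorphisms
\begin{equation}\label{DM}
D\ot_{\mathbf A_H}\theta^*\iota_H^*M_H(\nu)\cong\iota_G^*M_G(\nu)\qquad(\nu\in X).
\end{equation}

We show that $D$ is free of rank $p^d$ over $\mathbf A_H$. Let $D_0$ be its fiber at $0\in Y$. Grade all modules by height, and put
\[
c(t)=\prod_{\gamma\in\Phi^+\setminus\Phi_H}\bigl(1+t^{-\hgt\gamma}+\dots+t^{-(p-1)\hgt\gamma}\bigr).
\]
By \eqref{DM}, the identity of graded dimensions
\begin{equation}\label{char}
\ch(D_0\ot V)=c(t)\ch V
\end{equation}
holds when $V$ is the graded baby Verma module $Z_0^H(\lambda_0+\mu+\nu)$ of highest weight $\nu$.

Let $L(\nu)$ be the simple head of that module. Its other composition factors are of the form $L(\nu')$ with $\hgt\nu'<\hgt\nu$. Iterating, we can write the class of $L(\nu)$ as an integral combination of classes of baby Verma modules and of simple modules of arbitrarily low height. Hence \eqref{char} holds for every $L(\nu)$.

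A graded projective module is determined by its head. So $D_0$ is a free graded right $U_{\chi_s}(\fh)$-module of graded rank $c(t)$. By the graded Nakayama lemma, $D$ is free over $\mathbf A_H$ of rank $c(1)=p^d$. Therefore
\[
\mathbf A_G\cong\End_{\mathbf A_H}(D)\cong\Mat_{p^d}(\mathbf A_H).
\]

Now take the fiber at $\Fr\eta$. We have $\theta\circ\Fr=\Fr\circ\theta'$, where $\theta'$ is the $T$-equivariant automorphism obtained from $\theta$ by taking $p$-th roots of its coefficients. This proves (1), (2) and (3), with $\theta'$ in place of $\theta$.

Finally, let $G$ be arbitrary. Choose an extension $\widetilde G\to G$ by a central torus such that the derived group of $\widetilde G$ is simply connected. Let $\mathfrak z$ be the Lie algebra of the kernel, and let $\widetilde H\to H$ be the corresponding extension. Then $U_\chi(\fk)$ is the direct factor of $U_\chi(\widetilde\fk)$ on which $\mathfrak z$ acts by zero. Since $\mu\in\ZZ\Phi$ vanishes on $\mathfrak z$, part (2) for $\widetilde G$ shows that the isomorphism in (1) matches these two direct factors. The theorem for $G$ follows. \qed

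\section{Application to simple modules}\label{s:app}
We end with the consequences of Theorem \ref{th:main} for an arbitrary linear form on $\fg$.

\subsection{Jordan decomposition}\label{ss:jordan}
Every $\chi\in\fg^*$ is conjugate to a form vanishing on $\fn$. To see this we may replace $G$ by $\widetilde G$, so that all $h_\alpha$ are nonzero. The proper map $G\times^B\fn^\perp\to\fg^*$ is then smooth at $(1,\xi)$, for any $\xi\in\ft^*$ with all $\xi(h_\alpha)\ne0$. Hence it is surjective.

Clearing coordinates as in \S\ref{ss:clsetup}, we find that $\chi$ is conjugate to some $\chi_s+\eta$ with $\eta\in Y$. Theorem \ref{th:main} and \eqref{twist} now give the following.

\begin{cor}
Let $\chi\in\fg^*$ have semisimple part $\chi_s$, and let $H$ be the endoscopic group of $\chi_s$. There is a nilpotent $\chi'\in\fh^*$ with
\[
U_\chi(\fg)\cong\Mat_{p^d}(U_{\chi'}(\fh)).
\]
In particular, the simple modules of these two algebras are in bijection. The bijection multiplies dimensions by $p^d$, and preserves blocks, Cartan invariants and $\Ext$ groups. If $\chi$ is semisimple, one may take $\chi'=0$, and $\fg$ then has a simple module of dimension exactly $p^d$ with $p$-character $\chi$.
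\end{cor}

\begin{exam}
Let $G$ have type $G_2$, let $p=3$, and let $\chi_s\ne0$ vanish on $h_\alpha$ for the short roots $\alpha$. Then $H=\mathrm{PGL}_3$ and $d=3$. The simple restricted $\mathfrak{pgl}_3$-modules have dimensions $1$, $7$ and $27$, with three modules of each dimension. So $U_{\chi_s}(\fg)$ has nine simple modules, three each of dimensions $27$, $189$ and $729$.
\end{exam}

\begin{remark}\label{r:levi}
Suppose that $\eta\in Y$ has standard Levi form. This means that $\eta(f_\alpha)\ne0$ exactly for $\alpha$ in a set $I$ of simple roots of $H$. Let $H_I\subset H$ be the corresponding Levi subgroup. By $T$-equivariance, $\theta(\eta)$ is supported on the roots of $H_I$, and is nonzero on $f_\alpha$ for every $\alpha\in I$.

By Lemma \ref{l:inv}, any form with these two properties has a dense orbit under $B_{H_I}$ in $\fb_{H_I}^\perp$. Hence $\theta(\eta)$ is conjugate to $\eta$, and
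\[
U_{\chi_s+\eta}(\fg)\cong\Mat_{p^d}(U_\eta(\fh))
\]
whether or not $\Phi_H$ is closed.
\end{remark}

\end{document}
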